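\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{subsection}

\newcommand{\U}{\mathbf{U}}
\newcommand{\Ud}{\dot{\mathbf{U}}}
\newcommand{\Uid}{\dot{\mathbf{U}}^\imath}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
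\newcommand{\cL}{\mathcal{L}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}(q)}
\newcommand{\vs}{\varsigma}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[Integrable modules and stable bases]{Integrable modules and stable bases for quantum symmetric pairs over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary~17B10; Secondary~17B37}

\begin{document}
\maketitle

\begin{abstract}
We give a presentation of the modules $L^\imath(\lambda,\mu)$ over a modified $\imath$quantum group of Kac--Moody type, valid over every commutative ring and for all values of $q$ and of the parameters.
It extends Watanabe's presentation over $\Qq$ and has fewer relations.
We deduce that the modified $\imath$quantum group always has a basis compatible with all the $L^\imath(\lambda,\mu)$, even when the $\imath$canonical basis does not exist or is not stable.
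In finite type, the dual basis spans the matrix coefficients of the integrable modules, and the integrable modules are the comodules over the resulting coalgebra.
\end{abstract}

\section{Introduction}
\subsection{Integrable modules}
Let $\U$ be a quantum group and $\U^\imath\subseteq\U$ an $\imath$quantum group in the sense of Letzter \cite{Let99} and Kolb \cite{Kol14}.
It depends on a generalized Satake diagram $(I=I_\bullet\sqcup I_\circ,\tau)$ and on parameters $\vs_k,\kappa_k$ for $k\in I_\circ$.
For dominant weights $\lambda,\mu$, Bao and Wang \cite{BW18,BW21} studied the module
\[
 L^\imath(\lambda,\mu)=\U(v_{w_\bullet\lambda}\otimes v_\mu)\subseteq V(\lambda)\otimes V(\mu),
\]
which is also cyclic over $\U^\imath$.
Watanabe \cite{Wat25} calls a weight $\U^\imath$-module \emph{integrable} if each of its weight vectors is a homomorphic image of the generator of some $L^\imath(\lambda,\mu)$.

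His main theorem \cite[Theorem 4.2.6]{Wat25} is a presentation of the $\U^\imath$-module $L^\imath(\lambda,\mu)$ over $\Qq$.
Besides relations coming from $I_\bullet$, it has one relation for each $k\in I_\circ$ and each canonical basis element $b$ of the positive part of the Levi subalgebra.
He deduces \cite[Theorem 5.2.4]{Wat25} that, in finite type, the dual of the $\imath$canonical basis spans the matrix coefficients of the simple integrable modules.
That theorem has two hypotheses on the parameters: $\U^\imath$ must be preserved by the anti-involution $\rho$, and the $\imath$canonical basis must exist and be stable.

\subsection{Earlier work}
For $\U$ itself, the corresponding results hold over $\Z[q,q^{-1}]$ \cite{Lus93,Lus09}, so they apply at roots of unity and in positive characteristic.
For symmetric pairs, the presentation of a highest weight module goes back to Kostant \cite{Kos04}, and was quantized in \cite{Wat26}.
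Kolb and Meereboer \cite{KM26} use it to obtain branching laws over fields containing $\Qq$.
Hoshino and Watanabe \cite{HW26} study integrable modules of type AIII for all parameters, in characteristic zero and for $q$ not a root of unity.
Presentations of the classical analogues of $L^\imath(\lambda,\mu)$ over the ambient Lie algebra appear in \cite{GRV26}.

Stability of the $\imath$canonical basis was conjectured in \cite{BW18}, and proved in \cite{Wat26} for locally finite types and particular parameters.
It fails for other parameters \cite[\S7]{BW21}.
It underlies the construction of quantized coordinate algebras and symmetric subgroup schemes in \cite{BS22,Son25}.

\subsection{Results}
Let $R$ be any commutative ring, $q\in R$ any unit, and $\vs_k,\kappa_k\in R$ any parameters satisfying the standard constraints \eqref{eq:par}.
The $\vs_k$ need not be invertible.
We construct a modified $\imath$quantum group $\Uid_R$, with divided powers $\fB_k^{(n)}$, and a module $V_R^\imath(\lambda,\mu)$.
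The latter is the base change to $R$ of the integral form of $L^\imath(\lambda,\mu)$.
We write $\nu_i=\langle h_i,\nu\rangle$ for a weight $\nu$.

\begin{mainthm}[Theorem \ref{thm:pres}]\label{A}
Let $\nu=w_\bullet\lambda+\mu$.
The $\Uid_R$-module $V_R^\imath(\lambda,\mu)$ is generated by a vector $v$ of weight $\bar\nu$, subject only to the relations
\begin{align*}
 &E_j^{(n)}v=0\quad(n>-(w_\bullet\lambda)_j),\qquad F_j^{(n)}v=0\quad(n>\mu_j),&&j\in I_\bullet,\\
 &\fB_k^{(n)}bv=0\quad(n>(\nu+\wt b)_k),&&k\in I_\circ,\ b\in\bC.
\end{align*}
Here $\bC$ is an explicit set of canonical basis elements, one for each simple summand of the $\U$-module $L^\imath(\lambda,\mu)$.
\end{mainthm}

It follows that, over any ring, a module is integrable exactly when each vector is killed by all large divided powers (Theorem \ref{thm:crit}).
One might hope to keep only $b=1$, as in Lusztig's presentation for $\U$.
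This is false, even over $\Qq$: the number of indispensable $b$ is unbounded already in type $\mathrm{AII}_3$ (Proposition \ref{prop:sharp}).

Call a basis of $\Uid_R$ \emph{stable} if the annihilator of the generator of each $V_R^\imath(\lambda,\mu)$ is spanned by a subset of it.

\begin{mainthm}[Theorem \ref{thm:stable}]\label{B}
For every generalized Satake diagram, every ring and all parameters, $\Uid_R$ has a stable basis.
Its leading terms form the canonical basis of the modified parabolic subalgebra.
\end{mainthm}

The construction uses no bar involution on $\U^\imath$ and no $K$-matrix.
Each canonical basis element of the parabolic subalgebra is lifted to $\Uid_R$ at a ``critical'' weight attached to it, and Theorem \ref{A} shows that the lift vanishes on the right modules.

\begin{mainthm}[Theorem \ref{thm:coord}]\label{C}
In finite type, the dual of any stable basis is a basis of the space $\bO_R^\imath$ of matrix coefficients of the integrable $\Uid_R$-modules.
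This space is a quotient coalgebra of Lusztig's quantized coordinate algebra, and its comodules are the integrable modules.
\end{mainthm}

Thus both hypotheses of \cite[Theorem 5.2.4]{Wat25} can be removed, over any ring, after two changes.
One uses all integrable modules instead of the simple ones, and the basis of Theorem \ref{B} instead of the $\imath$canonical basis.
Examples \ref{ex:ss} and \ref{ex:icb} show that both changes are necessary.
We do not determine the parameters for which integrable modules are semisimple, and we do not claim that our basis is bar-invariant.

\subsection{Organization}
Section \ref{sec:qg} concerns modules over the quantum group.
In Section \ref{sec:qsp} we construct divided powers and the integral form for arbitrary parameters.
Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections \ref{sec:int}, \ref{sec:stable} and \ref{sec:coord}, respectively.

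\section{Quantum groups}\label{sec:qg}
In this section, we find a basis and defining relations for a family of integral $\U$-modules which contains the $L^\imath(\lambda,\mu)$.

\subsection{Notation}
Fix a Cartan datum $I$ and an $X$- and $Y$-regular root datum, with simple roots $\alpha_i\in X$, simple coroots $h_i\in Y$ and dominant weights $X^+$.
The symbols $E_i,F_i,K_h,K_i,q_i,[n]_i,T_w,\rho$ have the same meaning as in \cite{Wat25}, and
\[
 \Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i.
\]
Put $\cA=\Z[q,q^{-1}]$.
A subscript $\cA$ denotes Lusztig's integral form, and a subscript $R$ its base change to a commutative $\cA$-algebra $R$.
Modules over modified algebras are unital.
Exponents of divided powers are always nonnegative.

Let $\bB^\pm$ be the canonical basis of $\U^\pm$.
For $b\in\bB^+$, let $l_i(b)$ and $r_i(b)$ be the largest $n$ such that $b\in E_i^n\U^+$ and $b\in\U^+E_i^n$, respectively.
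Define $r_i(c)$ for $c\in\bB^-$ in the same way.
By \cite[14.3.2]{Lus93},
\begin{equation}\label{eq:cb}
 \sum_{n>s}\U^+_\cA E_i^{(n)}=\bigoplus_{r_i(b)>s}\cA b,
\end{equation}
and likewise for $l_i$ and for $\U^-$.
Put $\bB^-[\sigma]=\{c\in\bB^-\mid r_i(c)\le\sigma_i\text{ for all }i\}$.
This set is empty unless $\sigma\in X^+$, in which case it indexes the canonical basis of the simple module $V(\sigma)=\U^-v_\sigma$.

A $\Ud_R$-module is \emph{integrable} if each vector is killed by $E_i^{(n)}$ and $F_i^{(n)}$ for all $i$ and all large $n$.
We use two facts from \cite[23.3.8, 31.2, 41.2]{Lus93}.
\begin{itemize}
\item[(I1)] A weight vector with this property generates a quotient of some ${}^\omega V_R(\lambda)\otimes V_R(\mu)$, and the latter module is integrable.
\item[(I2)] The braid group acts on integrable modules, compatibly with the $T_w$. In particular, their sets of weights are stable under the Weyl group.
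\end{itemize}

\subsection{Parabolic induction}
Fix $I_\bullet\subseteq I$ of finite type, with Levi subalgebra $\bL$ and longest Weyl group element $w_\bullet$.
Put $I_\circ=I\setminus I_\bullet$ and $\bB_\bullet=\bB^+\cap\bL$.
From now on, $j$ denotes an element of $I_\bullet$ and $k$ an element of $I_\circ$.

Let $\mathbf R^+$ be the two-sided ideal of $\U^+_\cA$ spanned by $\bB^+\setminus\bB_\bullet$.
For $\nu\in X$, put
\[
 M_R(\nu)=\Ud_R1_\nu/\Ud_R\mathbf R^+1_\nu,
\]
with generator $m_\nu$.
It has the basis $\{cbm_\nu\mid c\in\bB^-,\ b\in\bB_\bullet\}$.
We give the weight $\nu-\sum_i n_i\alpha_i$ the \emph{degree} $\sum_kn_k$.
Then $M_R(\nu)$ lives in nonnegative degrees, its submodules are graded, and $\mathbf R^+$ kills its part of degree $0$.

A pair $(\nu,a)\in X\times\Z^{I_\bullet}$ is \emph{admissible} if $a_j\ge0$ and $a_j+\nu_j\ge0$ for all $j$.
For such a pair, let $\cH(a)\subseteq M_R(\nu)$ be the submodule generated by
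\[
 E_j^{(n)}m_\nu\quad(n>a_j),\qquad F_j^{(n)}m_\nu\quad(n>a_j+\nu_j).
\]
These vectors generate its degree $0$ part $\cH(a)_0$ over $\dot\bL_R$, and $\cH(a)=\U_R^-\cH(a)_0$.
Also put
\[
 \cG_k(\nu)=\sum_{b\in\bB_\bullet}\ \sum_{n>(\nu+\wt b)_k}\U_R^-F_k^{(n)}bm_\nu.
\]
The set $\bB_\bullet[a]=\{b\in\bB_\bullet\mid r_j(b)\le a_j\text{ for all }j\}$ is finite, and $bm_\nu\in\cH(a)$ for all other $b\in\bB_\bullet$.
Therefore
\begin{equation}\label{eq:low}
 \cG_k(\nu)\subseteq\cH(a)\quad\text{in all degrees at most }\min_{b\in\bB_\bullet[a]}(\nu+\wt b)_k.
\end{equation}

\begin{lem}\label{lem:G}
The subspace $\cG_k(\nu)$ is a submodule of $M_R(\nu)$.
It vanishes in every integrable quotient.
\end{lem}

\begin{proof}
For the first claim, it suffices to show that the span of the vectors $F_k^{(n)}bm_\nu$ above is stable under $\U^+_R$.
Put $\sigma=\nu+\wt b$, and let $r>0$.
The element $E_j^{(r)}$ commutes with $F_k^{(n)}$, and multiplying $b$ by it does not increase $\sigma_k$.
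For $k'\in I_\circ\setminus\{k\}$, the element $E_{k'}^{(r)}$ kills our vector.
Finally,
\[
 E_k^{(r)}F_k^{(n)}bm_\nu=\qbin{\sigma_k-n+r}{r}_kF_k^{(n-r)}bm_\nu,
\]
and the coefficient is zero when $n-r\le\sigma_k<n$.

For $n>\sigma_k$, the weight $s_k(\sigma-n\alpha_k)=\sigma+(n-\sigma_k)\alpha_k$ has negative degree.
So the second claim follows from (I2).
\end{proof}

\subsection{The modules $V_R(\nu,a)$}
For an admissible pair, put
\[
 \cK(\nu,a)=\cH(a)+\sum_k\cG_k(\nu),\qquad V_R(\nu,a)=M_R(\nu)/\cK(\nu,a),
\]
and let $v_{\nu,a}$ be the image of $m_\nu$.
By (I1) and Lemma \ref{lem:G}, this module is the largest integrable quotient of $M_R(\nu)/\cH(a)$.
For the same reason, $\cK(\nu,a)$ is generated by $\cH(a)$ and the $F_k^{(n)}m_\nu$ with $n>\nu_k$.
Put
\[
 \bC(\nu,a)=\{b\in\bB_\bullet\mid r_j(b)\le a_j\text{ and }l_j(b)\le(\nu+\wt b)_j\text{ for all }j\in I_\bullet\}.
\]

\begin{prop}\label{prop:basis}
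The $R$-module $V_R(\nu,a)$ is free, with basis
\begin{equation}\label{eq:basis}
 \{cb\,v_{\nu,a}\mid b\in\bC(\nu,a),\ c\in\bB^-[\nu+\wt b]\}.
\end{equation}
Moreover,
\begin{equation}\label{eq:K}
 \cK(\nu,a)=\cH(a)+\sum_k\ \sum_{b\in\bC(\nu,a)}\ \sum_{n>(\nu+\wt b)_k}\U_R^-F_k^{(n)}bm_\nu.
\end{equation}
\end{prop}

\begin{proof}
By base change, we may take $R=\cA$.
Let $\cK'\subseteq\cK(\nu,a)$ be the right-hand side of \eqref{eq:K}.
It suffices to show that the elements $cb$ in \eqref{eq:basis} give a spanning set of $M_\cA(\nu)/\cK'$ and an independent set in $V_\cA(\nu,a)$.

The $\dot\bL_\cA$-module $W=M_\cA(\nu)_0/\cH(a)_0$ is integrable by (I1).
Let $W_{>t}$ be the image in $W$ of $\sum_{\hgt b'>t}\bL_\cA^-b'm_\nu$, where $\hgt$ is the height of the weight.
This is a submodule, and it contains every weight space of weight $\nu+\gamma$ with $\hgt\gamma>t$.

Let $b\in\bB_\bullet$ have height $t$, and put $\sigma=\nu+\wt b$.
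If $n>\sigma_j$, then $s_j(\sigma-n\alpha_j)>\sigma$.
By (I2), $\sigma-n\alpha_j$ is therefore not a weight of $W/W_{>t}$.
This has two consequences in $W/W_{>t}$.
First, $F_j^{(n)}bm_\nu=0$ for $n>\sigma_j$.
Second, $bm_\nu=0$ if $l_j(b)>\sigma_j$, because then $b\in\sum_{n>\sigma_j}E_j^{(n)}\bL^+_\cA$.
Using \eqref{eq:cb}, we conclude that
\[
 cbm_\nu\in\cK'+\sum_{\hgt b'>t}\U_\cA^-b'm_\nu
\]
unless $b\in\bC(\nu,a)$ and $c\in\bB^-[\sigma]$.
Since $\bB_\bullet[a]$ is finite, descending induction on $t$ proves the spanning statement.

For independence, we extend scalars to $\Qq$ and count as in \cite{PRV67}.
Let $\sigma\in X^+$ with $\sigma-\nu\in\sum_j\Z_{\ge0}\alpha_j$.
The space $V(\sigma)_\nu$ is killed by $\mathbf R^+$.
So, by the representation theory of $\U_q(\mathfrak{sl}_2)$,
\[
 \operatorname{Hom}_\U(V_{\Qq}(\nu,a),V(\sigma))\simeq\{x\in V(\sigma)_\nu\mid E_j^{a_j+1}x=0\text{ for all }j\}.
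\]
The contravariant form makes this space dual to the part of weight $\nu-\sigma$ of
\[
 \bL^-\Big/\sum_j\big(F_j^{a_j+1}\bL^-+\bL^-F_j^{\sigma_j+1}\big).
\]
Apply the anti-isomorphism $F_j\mapsto E_j$ and use \eqref{eq:cb}.
We find that its dimension is the number $n_\sigma$ of elements of $\bC(\nu,a)$ of weight $\sigma-\nu$.
Hence $V_{\Qq}(\nu,a)$ maps onto $\bigoplus_\sigma V(\sigma)^{\oplus n_\sigma}$.
In each weight, the dimension of this sum equals the number of elements of the spanning set \eqref{eq:basis}.
Thus these elements are independent.
\end{proof}

We call $(\nu,a)$ \emph{dominant} if $\nu=w_\bullet\lambda+\mu$ and $a_j=-(w_\bullet\lambda)_j$ for some $\lambda,\mu\in X^+$.
In this case we write $V_R^\imath(\lambda,\mu)=V_R(\nu,a)$.
Over $\Qq$ this is the module $V^\imath(\lambda,\mu)$ of \cite{Wat25}, which is isomorphic to $L^\imath(\lambda,\mu)$ by \cite[Proposition 3.3.3]{Wat25}.
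Freeness then gives
\[
 V_\cA^\imath(\lambda,\mu)\simeq\Ud_\cA(v_{w_\bullet\lambda}\otimes v_\mu).
\]
For $b\in\bB_\bullet[a]$, the weight $w_\bullet\lambda+\wt b$ occurs in $\bL v_\lambda$.
Hence
\begin{equation}\label{eq:dom}
 (\nu+\wt b)_k\ge(\lambda+\mu)_k\qquad(b\in\bB_\bullet[a]).
\end{equation}
In particular, $\nu+\wt b\in X^+$ for all $b\in\bC(\nu,a)$.
So the proof above shows that $\bC(\nu,a)$ indexes the simple summands of $L^\imath(\lambda,\mu)$.

\section{Quantum symmetric pairs}\label{sec:qsp}
In this section, we construct an integral form of the modified $\imath$quantum group in which the parameters are indeterminates.

\subsection{Parameters}
Let $(I,I_\bullet,\tau)$ be a generalized Satake diagram \cite{RV20}.
As in \cite[\S3.1]{Wat25}, we assume that $\tau$ extends to compatible involutions of $X$ and $Y$.
Put $\theta=-w_\bullet\tau$; it fixes $h_j$ and $\alpha_j$.
Put
\begin{align*}
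 I_1&=\{k\in I_\circ\mid\tau k=k,\ w_\bullet\alpha_k=\alpha_k\},\\
 X_{\max}&=\{\sigma\in X\mid\theta\sigma=-\sigma,\ \sigma_k\in2\Z\text{ for all }k\in I_1\}.
\end{align*}
Fix a subgroup $X_0$ with $(1-\theta)X\subseteq X_0\subseteq X_{\max}$, and write $\nu\mapsto\bar\nu$ for the projection onto $X^\imath=X/X_0$.
The integers $\nu_j$, and the parity of $\nu_k$ for $k\in I_1$, depend only on $\bar\nu$.
The parameters are subject to
\begin{equation}\label{eq:par}
 \vs_k=\vs_{\tau k}\ \text{ if }k\cdot\theta(k)=0,\qquad \kappa_k=0\ \text{ unless }\alpha_k\in X_0.
\end{equation}
The customary choice is $X_0=(1-\theta)X$.
The second condition makes the generators below homogeneous for $X^\imath$.
For $X_0=X_{\max}$, it is the usual constraint on $\kappa_k$ \cite[\S3.2]{BW21}.

Let $\bbA$ be the polynomial ring over $\cA$ in the parameters left free by \eqref{eq:par}, and let $\bbF$ be its fraction field.
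From now on, $R$ is an arbitrary nonzero commutative $\bbA$-algebra.
Let $\U^\imath$ be the subalgebra of $\bbF\otimes\U$ generated by the $E_j$, the $F_j$, the $K_h$ with $\theta h=h$, and
\[
 B_k=F_k+Y_k+\kappa_kK_k^{-1},\qquad Y_k=\vs_kT_{w_\bullet}(E_{\tau k})K_k^{-1}.
\]
We work in the algebra $\prod_{\nu\in X}\Ud_\bbF1_\nu$, which contains $\U^\imath$ and the idempotents $1_\zeta=\sum_{\bar\nu=\zeta}1_\nu$ for $\zeta\in X^\imath$.
We use the following known facts.
\begin{itemize}
\item[(Q1)] The map $\U^\imath1_{\bar\nu}\to M_\bbF(\nu)$, $x\mapsto xm_\nu$, is injective.
\item[(Q2)] The elements $B_k$ and $Y_k$ commute with $\bL^+$.
If $k\notin I_1$, then $Z_k=Y_kF_k-q_k^2F_kY_k$ belongs to $\bbF\otimes\bL^+$.
\end{itemize}
Fact (Q1) is a consequence of the PBW theorem \cite[Proposition 6.2]{Kol14}; see \cite[Lemma 3.22]{BW18} and \cite[Proposition 3.1.2]{Wat25}.
For (Q2), see \cite[Lemma 5.2]{Kol14}, \cite[\S5]{BW21} and \cite[\S4.1]{Wat25}.
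Both facts pass from parameters in $\Qq$ to indeterminate parameters by Zariski density.

\subsection{Divided powers}
Put $Y_k^{(n)}=Y_k^n/[n]_k!$.
Up to a power of $q$, it equals $\vs_k^nT_{w_\bullet}(E_{\tau k}^{(n)})K_k^{-n}$.
Hence $Y_k^{(n)}1_\nu\in\bbA\mathbf R^+1_\nu$ for $n>0$.
For $k\notin I_1$ we define, as a variant of a formula in \cite[\S5]{BW21},
\[
 \fB_k^{(n)}=\sum_{r+s=n}q_k^{rs}F_k^{(r)}Y_k^{(s)}.
\]

Now let $k\in I_1$.
We work in $\U_{q_k}(\mathfrak{sl}_2)$ and drop the index $k$, so that $B=F+Y+\kappa K^{-1}$ and $Y=\vs EK^{-1}$.
The Verma module $M(t)$ of highest weight $t\in\Z$ is free over $\bbF[B]$ on its generator $m_t$.
Part (1) of the next lemma is a rank one form of the projective system of \cite{BW18}.
For special parameters and the $\imath$divided powers, expansions like (2) were found in \cite{BeW18}.

\begin{lem}\label{lem:rk1}
Let $f\in\bbF[B]$, and write $fm_t=\sum_ng_n(t)F^{(n)}m_t$.
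Then
\begin{enumerate}
\item $g_n(t-2)=g_n(t)+\kappa(q-q^{-1})q^{n+1-t}g_{n+1}(t)-\vs q^{2(n+2-t)}g_{n+2}(t)$;
\item $f1_t=\sum_{r,s\ge0}q^{rs}g_{r+s}(t+2s)F^{(r)}Y^{(s)}1_t$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\delta$ be the linear form on $V(2)$ with values $1$, $\kappa(1-q^{-2})$, $-\vs$ on $v_2$, $Fv_2$, $F^{(2)}v_2$.
One checks on these three vectors that $\delta B=\kappa\delta$.
Since $\Delta(B)=B\otimes K^{-1}+1\otimes(F+Y)$, the composite
\[
 M(t)\longrightarrow V(2)\otimes M(t-2)\xrightarrow{\ \delta\otimes1\ }M(t-2)
\]
commutes with $B$.
It sends $m_t$ to $m_{t-2}$, and $F^{(n)}m_t$ to
\[
 \sum_{e=0}^2q^{e(n-e+2-t)}\delta(F^{(e)}v_2)F^{(n-e)}m_{t-2}.
\]
Applying it to $fm_t$ gives (1).

(2) The formula holds for $f=1$ and is linear in $f$.
We assume it for $f$ and prove it for $Bf$.
Put $n=r+s$ and $u=t+2s$.
We have
\[
 YF^{(r)}1_u=q^{2r}F^{(r)}Y1_u+\vs q^{2r-u}[u-r+1]F^{(r-1)}1_u.
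\]
So the coefficient of $F^{(r)}Y^{(s)}1_t$ in $Bf1_t$ is $q^{rs}$ times
\[
 q^{-s}[r]g_{n-1}(u)+q^r[s]g_{n-1}(u-2)+\kappa q^{2r-u}g_n(u)+\vs q^{2r+s+2-u}[u-r]g_{n+1}(u).
\]
Substitute (1) for $g_{n-1}(u-2)$, and use the identities
\[
 q^{-s}[r]+q^r[s]=[n],\qquad q^{2r+s}[u-r]-q^{r+2n-u}[s]=q^{2n}[u-n].
\]
The expression becomes
\[
 [n]g_{n-1}(u)+\kappa q^{2n-u}g_n(u)+\vs q^{2n+2-u}[u-n]g_{n+1}(u).
\]
This is the coefficient of $F^{(n)}m_u$ in $Bfm_u$, as required.
\end{proof}

For $n\ge0$ and a parity $p$, let $t_0\in\{n-1,n-2\}$ have parity $p$.
Let $f_{n,p}\in\bbF[B]$ be the unique polynomial with $f_{n,p}m_{t_0}=F^{(n)}m_{t_0}$.
For $k\in I_1$ we define
\[
 \fB_k^{(n)}1_\nu=f_{n,p}(B_k)1_\nu,\qquad p\equiv\nu_k\pmod2.
\]

\begin{prop}\label{prop:div}
For every $k\in I_\circ$, the following hold.
\begin{enumerate}
\item $\fB_k^{(n)}1_\zeta\in\U^\imath1_\zeta$, and $\fB_k^{(n)}$ commutes with $\bL^+$.
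\item $\fB_k^{(n)}1_\nu\in F_k^{(n)}1_\nu+\sum_{r<n}F_k^{(r)}\U_\bbA^+1_\nu$.
\item Let $y$ be a vector of weight $\sigma$ in a $\Ud_R$-module, with $\mathbf R^+y=0$.
If $n>\sigma_k$, then $\fB_k^{(n)}y\in\sum_{r>\sigma_k}RF_k^{(r)}y$.
\item Each vector of an integrable $\Ud_R$-module is killed by $\fB_k^{(n)}$ for all large $n$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $k\notin I_1$, so that $\kappa_k=0$.
By (Q2), $Z_k$ commutes with $F_k$ and $Y_k$, and therefore
\[
 Y_kF_k^{(r)}=q_k^{2r}F_k^{(r)}Y_k+q_k^{r-1}Z_kF_k^{(r-1)}.
\]
It follows that $B_k\fB_k^{(n)}=[n+1]_k\fB_k^{(n+1)}+q_k^{n-1}Z_k\fB_k^{(n-1)}$.
Together with (Q2), this proves (1).
Assertions (2) and (3) are clear from the definition.
For (4), a given vector $y$ is killed by almost all $Y_k^{(s)}$, by (I2).
Each of the finitely many nonzero $Y_k^{(s)}y$ is killed by almost all $F_k^{(r)}$.

Let $k\in I_1$.
Assertion (1) follows from (Q2), since $\langle h_k,\alpha_j\rangle=0$.
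Apply Lemma \ref{lem:rk1} to $f=f_{n,p}$.
The transformation in Lemma \ref{lem:rk1}(1) is unitriangular over $\bbA$, hence invertible over $\bbA$.
So for all $t\equiv p$ we have $g_r(t)\in\bbA$, $g_n(t)=1$, and $g_r(t)=0$ for $r>n$.
Now (2) follows from Lemma \ref{lem:rk1}(2).

The statement ``$g_r(t)=0$ for all $r\le t$'' holds for $t=t_0$, and passes from $t$ to $t-2$ by Lemma \ref{lem:rk1}(1).
It therefore holds for all $t<n$ of parity $p$, which gives (3).

By (I1), it suffices to prove (4) for the generator of the free $\bbA$-module ${}^\omega V_\bbA(\lambda)\otimes V_\bbA(\mu)$, so we may work over $\bbF$.
The generator lies in a finite sum of simple $\U_{q_k}(\mathfrak{sl}_2)$-modules $V(t)=\bbF[B]v_t$, with $t$ of one parity $p$.
By (3), $f_{n,p}$ kills $v_t$, and hence $V(t)$, when $n>t$.
\end{proof}

\subsection{The integral form}
Let $\Uid_\bbA$ be the $\bbA$-algebra generated by all $E_j^{(n)}1_\zeta$, $F_j^{(n)}1_\zeta$ and $\fB_k^{(n)}1_\zeta$.
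Put $\Uid_R=R\otimes_\bbA\Uid_\bbA$.
By Proposition \ref{prop:div}(2), it acts on every $\Ud_R$-module.

Write each $c\in\bB^-$ as an $\cA$-combination of monomials of weight $\wt c$ in the divided powers.
Let $\tilde c$ be obtained by replacing each $F_k^{(n)}$ by $\fB_k^{(n)}$.
For a weight vector $y\in M_R(\nu)$, Proposition \ref{prop:div}(2) gives
\begin{equation}\label{eq:lead}
 \tilde cy=cy+(\text{terms of lower degree}).
\end{equation}
The following comparison of leading terms is in the spirit of \cite{Kos04}.

\begin{lem}\label{lem:lead}
Let $\mathcal N\subseteq M_R(\nu)$ be a $\Ud_R$-submodule, and let $S$ be a set of weight vectors such that $\mathcal N=\sum_{y\in S}\U_R^-y$.
For each $y\in S$, let $y'\in\mathcal N$ be equal to $y$ up to terms of lower degree.
Then the $y'$ generate $\mathcal N$ as a $\Uid_R$-module.
\end{lem}

\begin{proof}
The module $\mathcal N$ is spanned by the homogeneous vectors $cy$.
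The difference $cy-\tilde cy'$ lies in $\mathcal N$ and has lower degree.
Now use induction on the degree.
\end{proof}

\begin{prop}\label{prop:iso}
For $\bar\nu=\zeta$, the map
\[
 \Phi_\nu\colon\Uid_R1_\zeta\longrightarrow M_R(\nu),\qquad x\longmapsto xm_\nu,
\]
is an isomorphism.
The elements $\tilde cb1_\zeta$, for $c\in\bB^-$ and $b\in\bB_\bullet$, form a basis of $\Uid_R1_\zeta$.
\end{prop}

\begin{proof}
It suffices to treat $R=\bbA$.
The map is injective by (Q1).
By \eqref{eq:lead}, it sends the $\tilde cb1_\zeta$ to a basis.
\end{proof}

For $R=\Qq$ and nonzero $\vs_k$, this recovers the usual modified $\imath$quantum group.
For parameters in $\cA$, the algebra $\Uid_\cA$ is the integral form of \cite{BW18,BW21}, that is, the set of elements $x$ with $x\Ud_\cA\subseteq\Ud_\cA$.
Indeed, such an element has $xm_\nu\in M_\cA(\nu)$ for all $\nu$.

\section{Properties of integrable modules}\label{sec:int}
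In this section, we prove the presentation and the integrability criterion.
We then show that the relations with $b\ne1$ cannot be avoided.

\subsection{A presentation of $V_R(\nu,a)$}
Let $(\nu,a)$ be admissible, and put $\zeta=\bar\nu$.
Let $H(a)\subseteq\Uid_R1_\zeta$ be the left ideal generated by
\begin{equation}\label{eq:relH}
 E_j^{(n)}1_\zeta\quad(n>a_j),\qquad F_j^{(n)}1_\zeta\quad(n>a_j+\nu_j).
\end{equation}
Let $G_k(\nu)$ be the left ideal generated by
\begin{equation}\label{eq:relG}
 \fB_k^{(n)}b1_\zeta\qquad(n>(\nu+\wt b)_k)
\end{equation}
for all $b\in\bB_\bullet$.
For fixed $\zeta$, the ideal $H(a)$ does not depend on $\nu$.
The ideal $G_k(\nu)$ depends only on $\nu_k$, and decreases as $\nu_k$ increases.

\begin{lem}\label{lem:HG}
We have $\Phi_\nu(H(a))=\cH(a)$ and $\Phi_\nu(G_k(\nu))=\cG_k(\nu)$.
\end{lem}

\begin{proof}
The image of $H(a)$ lies in $\cH(a)$ and contains $\cH(a)_0$.
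By Proposition \ref{prop:div}(2) and (3), the image of \eqref{eq:relG} lies in $\cG_k(\nu)$ and has leading term $F_k^{(n)}bm_\nu$.
Both equalities now follow from Lemmas \ref{lem:G} and \ref{lem:lead}.
\end{proof}

\begin{thm}\label{thm:pres}
Let $(\nu,a)$ be any admissible pair.
The map
\[
 \Uid_R1_\zeta\longrightarrow V_R(\nu,a),\qquad x\longmapsto xv_{\nu,a},
\]
is surjective.
Its kernel is the left ideal generated by \eqref{eq:relH} and by the elements \eqref{eq:relG} with $k\in I_\circ$ and $b\in\bC(\nu,a)$.
If all $[n]_i$ with $n>0$ are invertible in $R$, then only the smallest $n$ is needed in each family.
\end{thm}

\begin{proof}
By Proposition \ref{prop:iso}, the map is surjective with kernel $\Phi_\nu^{-1}\cK(\nu,a)$.
By \eqref{eq:K}, the module $\cK(\nu,a)$ is generated over $\U_R^-$ by $\cH(a)_0$ and by the $F_k^{(n)}bm_\nu$ with $b\in\bC(\nu,a)$ and $n>(\nu+\wt b)_k$.
The image of the stated left ideal lies in $\cK(\nu,a)$.
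It contains $\cH(a)_0$, and it contains vectors with the leading terms $F_k^{(n)}bm_\nu$.
So it equals $\cK(\nu,a)$ by Lemma \ref{lem:lead}.

If the $[n]_i$ are invertible, each divided power of $E_i$ or $F_i$ is a multiple of the preceding ones.
The same argument then applies with the smallest exponents only.
\end{proof}

\begin{rem}
Over $\Qq$, the relations of \cite[Theorem 4.2.6]{Wat25} have the same leading terms as ours.
So the proof also shows that those with $b\notin\bC(\nu,a)$ are redundant.
\end{rem}

\subsection{An integrability criterion}
We extend \cite[Definition 3.3.4]{Wat25} to arbitrary rings.

\begin{defi}
A $\Uid_R$-module $V$ is \emph{integrable} if, for every $\zeta\in X^\imath$ and $v\in1_\zeta V$, some homomorphism $V_R^\imath(\lambda,\mu)\to V$ with $\lambda,\mu\in X^+$ sends the generator to $v$.
\end{defi}

Every $\zeta$ is the class of $w_\bullet\lambda+\mu$ for a pair with all $\lambda_i$ and $\mu_i$ as large as we wish.
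Indeed, choose $\mu^0\in\zeta$, and put $\lambda=\tau\sigma$ and $\mu=\mu^0+\sigma$ with all $\sigma_i$ large.

\begin{thm}\label{thm:crit}
For a $\Uid_R$-module $V$, the following are equivalent.
\begin{enumerate}
\item $V$ is integrable.
\item Each vector of $V$ is killed by $E_j^{(n)}$, $F_j^{(n)}$ and $\fB_k^{(n)}$ for all $j,k$ and all large $n$.
\item $V$ is generated by weight vectors with the property in {\rm(2)}.
\item $V$ is a quotient of the restriction of an integrable $\Ud_R$-module.
\end{enumerate}
\end{thm}

\begin{proof}
Let $v\in1_\zeta V$ have the property in (2).
Choose $\lambda,\mu$ large with $\overline{w_\bullet\lambda+\mu}=\zeta$.
Then the elements \eqref{eq:relH} kill $v$.
For $b\in\bC(\nu,a)$, the exponents in \eqref{eq:relG} are large by \eqref{eq:dom}, so
\[
 \fB_k^{(n)}bv=b\fB_k^{(n)}v=0.
\]
By Theorem \ref{thm:pres}, $v$ is the image of the generator of $V_R^\imath(\lambda,\mu)$.
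This proves (2)$\Rightarrow$(1).
Since $V_R^\imath(\lambda,\mu)$ is an integrable $\Ud_R$-module, it also proves (3)$\Rightarrow$(4), and (1)$\Rightarrow$(4) is clear.
Proposition \ref{prop:div}(4) gives (4)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is trivial.
\end{proof}

\subsection{Indispensable relations}
Consider the simply connected datum of type $A_3$ with $I_\bullet=\{1,3\}$ and $\tau=\mathrm{id}$.
This is type $\mathrm{AII}_3$, and $X^\imath\simeq\Z^2$ via $(h_1,h_3)$.
Let $\lambda=\mu=p(\varpi_1+\varpi_3)$, where the $\varpi_i$ are the fundamental weights.
Then $\nu=2p\varpi_2$, $\zeta=0$, $a=(p,p)$, and
\[
 \bC(\nu,a)=\{E_1^{(r)}E_3^{(s)}\mid0\le r,s\le p\}.
\]

\begin{prop}\label{prop:sharp}
Let $R$ be a field in which $[n]\ne0$ for all $n>0$, and let $0\le r\le p$.
The elements \eqref{eq:relH}, together with all the elements \eqref{eq:relG} with $b\ne E_1^{(r)}E_3^{(r)}$, do not generate the annihilator of $v_{\nu,a}$.
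\end{prop}

\begin{proof}
Put $N=2p+1$ and $V=V_R(N\varpi_2)$, with highest weight vector $v$.
On the Weyl group orbit of $N\varpi_2$, the function $h_1+h_3$ takes its maximum $2N$ only at $N\varpi_2-N\alpha_2$.
Hence the sum of the weight spaces of $V$ on which $h_1+h_3\ge2N$ is the line $RF_2^{(N)}v$, and its class in $X^\imath$ is $(N,N)$.

For $0\le t\le p$, put $u_t=F_1^{(t)}F_3^{(t)}F_2^{(2t)}v\in1_0V$.
This vector is killed by $E_j^{(n)}$ and $F_j^{(n)}$ for $n>t$, and therefore by \eqref{eq:relH}.
It is also killed by \eqref{eq:relG} if $b\notin\bC(\nu,a)$.

For $b=E_1^{(r')}E_3^{(s')}\in\bC(\nu,a)$, the element \eqref{eq:relG} has weight $(2r'+n,2s'+n)$ with $n\ge N-r'-s'$.
So it kills $1_0V$ unless it is one of the elements
\[
 x_{r'}=\fB_2^{(N-2r')}E_1^{(r')}E_3^{(r')}1_0\qquad(0\le r'\le p).
\]
We have $x_{r'}u_t=0$ for $r'>t$.
The vector $x_tu_t$ lies in $RF_2^{(N)}v$, so it equals its leading term:
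\[
 x_tu_t=\qbin{2t}{t}^2\qbin{N}{2t}F_2^{(N)}v\ne0.
\]
By this triangularity, some combination $u$ of the $u_t$ satisfies $x_ru\ne0$ and $x_{r'}u=0$ for $r'\ne r$.
All the listed elements kill $u$, but $x_r$ does not.
\end{proof}

The proof uses only weights and leading terms, so it also applies to the relations of \cite{Wat25}.

\section{Stable bases}\label{sec:stable}
In this section, we lift the canonical basis of the parabolic subalgebra to a stable basis of $\Uid_\bbA$.

\subsection{A reduction}\label{ss:red}
We may assume that $X_0=X_{\max}$, and that $X$ contains weights $\varpi_i$ with $\langle h_{i'},\varpi_i\rangle=\delta_{i',i}$ and $\tau\varpi_i=\varpi_{\tau i}$.
To arrange this, replace $X$ and $Y$ by $X\oplus\Z^I$ and $Y\oplus\Z^I$, with roots $(\alpha_i,0)$ and coroots $(h_i,e_i)$.
Take the largest possible $X_0$, and keep the same parameters.
For $\nu$ in the original lattice, the modules $M_R(\nu)$ and $V_R(\nu,a)$ do not change.
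By Proposition \ref{prop:iso}, restriction to the original weights identifies the new $\Uid_R1_{\bar\nu}$ with the old one.

Fix $\zeta\in X^\imath$, and let $\nu$ vary in $\zeta$.
Every $\sigma\in X_{\max}$ satisfies $\sigma_j=0$ and $\sigma_k=\sigma_{\tau k}$.
For a $\tau$-orbit $o\subseteq I_\circ$, the group $X_{\max}$ contains $\sum_{k\in o}\varpi_k$ if $o\not\subseteq I_1$, and twice this weight otherwise.
Hence the tuples $\nu|_o=(\nu_k)_{k\in o}$ form a totally ordered arithmetic progression, and they can be prescribed independently for different orbits.
Increasing them preserves the dominance of a pair $(\nu,a)$.

\subsection{The canonical basis of the parabolic subalgebra}
We identify all the $M_\cA(\nu)$, for $\nu\in\zeta$, with a single graded $\cA$-module $P$ by writing $cb$ for $cbm_\nu$.
The actions of $\U_\cA^-$ and $\bL_\cA^+$ on $P$ do not depend on $\nu$.
Neither does $\cH(a)$, while $\cG_k(\nu)$ depends only on $\nu_k$.

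We recall \cite[25.2.1]{Lus93}.
Let $\lambda',\mu'\in X^+$ with $\mu'-\lambda'=\nu$, and let $\xi\otimes\eta$ be the generator of ${}^\omega V(\lambda')\otimes V(\mu')$.
The canonical basis of $\Ud_\cA1_\nu$ consists of bar-invariant elements $b\diamond c$.
The vector $(b\diamond c)(\xi\otimes\eta)$ is zero if $b\xi\otimes c\eta=0$.
Otherwise it is the canonical basis element congruent to $b\xi\otimes c\eta$ modulo $q^{-1}$.

The subspace $\bL^+\xi\otimes V(\mu')=\U^-\bL^+(\xi\otimes\eta)$ is bar-stable, and $F_k$ acts on it as $1\otimes F_k$.
Therefore the $b\diamond c$ with $b\in\bB_\bullet$ form a homogeneous basis $\bB_P$ of $\U_\cA^-\bL_\cA^+1_\nu\simeq P$, which is independent of $\nu\in\zeta$.
We call a submodule of $P$ \emph{based} if it is spanned by a subset of $\bB_P$.

\begin{lem}\label{lem:H}
The submodule $\cH(a)$ is based.
An element $\beta=b\diamond c$ lies outside $\cH(a)$ if and only if $a_j\ge a^\beta_j$ for all $j$, where
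\[
 a_j^\beta=\max\{r_j(b),\ r_j(c)-\nu_j\}.
\]
\end{lem}

\begin{proof}
Choose $\lambda'_j=a_j$ and all $\mu_k'$ large.
The map $x\mapsto x(\xi\otimes\eta)$ on $P$ kills $\cH(a)$.
We have $cb1_\nu\equiv bc1_\nu$ modulo terms whose positive part has smaller height.
So $P/\cH(a)$ is spanned by the $cb$ with $r_j(b)\le a_j$ and $r_j(c)\le a_j+\nu_j$ for all $j$.
Their images are $b\xi\otimes c\eta$ plus terms whose first factor has smaller height, and hence are independent in degrees at most $\min_k\mu'_k$.
Thus $\cH(a)$ is the kernel of our map in those degrees.
The lemma now follows from the result just recalled.
\end{proof}

The next statement can also be extracted from Kashiwara's argument in \cite[\S2.6]{BW21}.
We give a direct proof.

\begin{prop}\label{prop:based}
If $(\nu,a)$ is dominant, then $\cK(\nu,a)$ is based.
\end{prop}

\begin{proof}
Let $(\nu,a)$ come from $(\lambda,\mu)$.
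For $\lambda',\mu'\in X^+$ agreeing with $\lambda,\mu$ on all the $h_j$, consider
\[
 \phi_{\lambda',\mu'}\colon P\to V_\cA(\lambda')\otimes V_\cA(\mu'),\qquad x\mapsto x(v_{w_\bullet\lambda'}\otimes v_{\mu'}).
\]
The kernel of $\phi_{\lambda,\mu}$ is $\cK(\nu,a)$.
Call the tensor product of the canonical bases the standard basis, and let $\cL$ be its $\Z[q^{-1}]$-span.
Let $S\subseteq\bB_P\setminus\cH(a)$ be finite.
By Lemma \ref{lem:H}, it suffices to show that the nonzero vectors $\phi_{\lambda,\mu}(\beta)$, for $\beta\in S$, are independent.
Put $\gamma=N\sum_k\varpi_k$ with $N$ large.

First, for $b\diamond c\in S$ we have
\begin{equation}\label{eq:cong}
 \phi_{\lambda,\mu+\gamma}(b\diamond c)\in bv_{w_\bullet\lambda}\otimes cv_{\mu+\gamma}+q^{-1}\cL.
\end{equation}
To see this, expand the left-hand side in the standard basis.
The canonical basis of $\bL v_\lambda$ consists of the $b'v_{w_\bullet\lambda}$ with $b'\in\bB_\bullet[a]$ \cite[21.1.2]{Lus93}.
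The terms with first factor in $\bL v_\lambda$ have the same coefficients as the vector $(b\diamond c)(\xi\otimes\eta)$ in the proof of Lemma \ref{lem:H}.
Every other term arises from at least one operator $F_k\otimes K_k^{-1}$.
Its coefficient is therefore a fixed Laurent polynomial times $q^{-eN}$, with $e>0$.
This proves \eqref{eq:cong}.

Next, equip each tensor product with the product of the contravariant forms.
The standard basis is almost orthonormal, that is, orthonormal modulo $q^{-1}\Z[q^{-1}]$ \cite[19.3.3]{Lus93}.
For $x,y\in P$ of the same weight and $v=v_{w_\bullet\lambda'}\otimes v_{\mu'}$, we have $(xv,yv)=(v,\rho(x)yv)$.
This value is determined by $w_\bullet\lambda'+\mu'$ and by the form on $\bL v_{\lambda'}\otimes\bL v_{\mu'}$.
These data are the same for $(\lambda,\mu+\gamma)$ and for $(\lambda+\gamma,\mu)$.
So, by \eqref{eq:cong}, the integral vectors $\phi_{\lambda+\gamma,\mu}(\beta)$ for $\beta\in S$ are almost orthonormal.
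By \cite[14.2.2]{Lus93}, they are congruent modulo $q^{-1}\cL$ to distinct standard basis vectors, up to sign.

Finally, let $\pi\colon V(\lambda+\gamma)\to V(\lambda)$ be the $\U^-$-linear map $cv_{\lambda+\gamma}\mapsto cv_\lambda$.
The map $\pi\otimes1$ commutes with $\U^-$, and so
\[
 \phi_{\lambda,\mu}=(\pi\otimes1)\phi_{\lambda+\gamma,\mu}.
\]
Hence some of the $\phi_{\lambda,\mu}(\beta)$ are congruent, up to sign, to distinct standard basis vectors, and the others lie in $q^{-1}\cL$.
The former are independent, and we claim that the latter are zero.

Let $\Psi$ be the tensor product of the bar involutions followed by the quasi-$R$-matrix $\Theta$ \cite[4.1.2]{Lus93}.
It fixes $v_{w_\bullet\lambda}\otimes v_\mu$, and hence fixes each $\phi_{\lambda,\mu}(\beta)$.
Now $\Theta-1$ lowers the weight of the first factor.
So in a nonzero $\Psi$-fixed vector, a term whose first factor has maximal weight has a bar-invariant coefficient.
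Such a vector cannot lie in $q^{-1}\cL$.
\end{proof}

For a $\tau$-orbit $o$, put $\cG_o(\nu)=\sum_{k\in o}\cG_k(\nu)$ and $G_o(\nu)=\sum_{k\in o}G_k(\nu)$.

\begin{cor}\label{cor:based}
If $(\nu,a)$ is dominant, then $\cH(a)+\cG_o(\nu)$ is based.
\end{cor}

\begin{proof}
By \eqref{eq:low}, it agrees in any given degree with $\cK(\nu',a)$, where $\nu'|_o=\nu|_o$ and $\nu'$ is large on the other orbits.
\end{proof}

\subsection{Lifting at the critical weight}
Let $\beta\in\bB_P$, and let $o$ be a $\tau$-orbit.
Consider the condition
\begin{equation}\label{eq:critical}
 \beta\in\cH(a^\beta)+\cG_o(\nu).
\end{equation}
It depends only on $\nu|_o$.
It holds when $\nu|_o$ is negative, since then $\cG_o(\nu)=P$.
It fails when $\nu|_o$ is large, by \eqref{eq:low} and Lemma \ref{lem:H}.
Choose $\nu^\beta\in\zeta$ so that, for each $o$, the tuple $\nu^\beta|_o$ is the largest one satisfying \eqref{eq:critical}.
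Define
\[
 \hat\beta=\Phi_{\nu^\beta}^{-1}(\beta)\in\Uid_\bbA1_\zeta.
\]
This element depends only on the integers $\nu^\beta_i$, so no choice is involved.
For example, in split rank one, $\beta=F^{(n)}$ gives $\hat\beta=\fB^{(n)}1_\zeta$.

\begin{thm}\label{thm:stable}
The elements $\hat\beta$, for $\beta\in\bB_P$, form a basis of $\Uid_R1_\zeta$.
For every $\nu\in\zeta$, we have $\Phi_\nu(\hat\beta)=\beta$ up to terms of lower degree.
For every dominant pair $(\nu,a)$ with $\nu\in\zeta$, the following hold.
\begin{enumerate}
\item If $\beta\in\cK(\nu,a)$, then $\hat\beta v_{\nu,a}=0$.
\item The vectors $\hat\beta v_{\nu,a}$ with $\beta\notin\cK(\nu,a)$ form a basis of $V_R(\nu,a)$.
\end{enumerate}
In particular, these elements, for all $\zeta\in X^\imath$, form a stable basis of $\Uid_R$.
\end{thm}

\begin{proof}
We may take $R=\bbA$.
By \eqref{eq:lead}, the leading term of $\Phi_\nu(\tilde cb1_\zeta)$ is $cb$ for every $\nu\in\zeta$.
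So $\Phi_\nu\Phi_{\nu^\beta}^{-1}$ preserves leading terms.
This proves the first two assertions.
Since $\cK(\nu,a)$ is graded and based, it also proves (2).

Let $\beta\in\cK(\nu,a)$.
If $\beta\in\cH(a)$, then Lemma \ref{lem:HG} at the weight $\nu^\beta$ gives $\hat\beta\in H(a)$, and (1) follows.

Suppose that $\beta\notin\cH(a)$.
Then $a\ge a^\beta$, so $\cH(a)\subseteq\cH(a^\beta)$.
If a sum of based submodules contains $\beta$, then so does one of the summands.
By Corollary \ref{cor:based}, we therefore have $\beta\in\cH(a)+\cG_o(\nu)$ for some orbit $o$.
Thus $\nu$ satisfies \eqref{eq:critical}, and
\begin{equation}\label{eq:ineq}
 \nu|_o\le\nu^\beta|_o.
\end{equation}

Let $\nu'\in\zeta$ agree with $\nu^\beta$ on $o$ and with $\nu$ on the other orbits.
By \eqref{eq:ineq}, the pair $(\nu',a)$ is dominant.
Hence $\cH(a)+\cG_o(\nu^\beta)$ is based.
The definition of $\nu^\beta$ gives
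\[
 \beta\in\cH(a^\beta)+\big(\cH(a)+\cG_o(\nu^\beta)\big).
\]
Both summands are based, and $\beta\notin\cH(a^\beta)$.
So $\beta\in\cH(a)+\cG_o(\nu^\beta)$.
Applying Lemma \ref{lem:HG} at $\nu^\beta$ and then \eqref{eq:ineq}, we obtain
\[
 \hat\beta\in H(a)+G_o(\nu^\beta)\subseteq H(a)+G_o(\nu).
\]
By Lemma \ref{lem:HG} at $\nu$, the right-hand side kills $v_{\nu,a}$.
\end{proof}

\section{Quantized coordinate algebras}\label{sec:coord}
We return to the original root datum, and describe the matrix coefficients of the integrable modules.

\subsection{Space of matrix coefficients}
Let $\bO_R^\imath\subseteq\operatorname{Hom}_R(\Uid_R,R)$ be the span of the forms $x\mapsto\varphi(xv)$, where $V$ is an integrable module, $v\in V$ and $\varphi\in\operatorname{Hom}_R(V,R)$.
Define $\bO_R$ in the same way from the integrable $\Ud_R$-modules.
In finite type, $\bO_R$ is Lusztig's quantized coordinate algebra \cite{Lus09}.

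Let $\bS$ be a stable basis of $\Uid_R$, for instance that of Theorem \ref{thm:stable}, and let $\{\delta_s\}$ be the dual family.
Let $\bS(\lambda,\mu)$ be the set of $s\in\bS$ which do not kill the generator of $V_R^\imath(\lambda,\mu)$.

\begin{thm}\label{thm:coord}
The restriction map $\bO_R\to\bO_R^\imath$ is surjective.
A linear form lies in $\bO_R^\imath$ if and only if its support in $\bS$ is contained in a finite union of sets $\bS(\lambda,\mu)$.
Every $\delta_s$ lies in $\bO_R^\imath$.

If $I$ is of finite type, then moreover:
\begin{enumerate}
\item $\{\delta_s\mid s\in\bS\}$ is a basis of $\bO_R^\imath$, and $\bO_R^\imath\simeq R\otimes_\bbA\bO_\bbA^\imath$;
\item $\bO_R^\imath$ is a quotient coalgebra of $\bO_R$, and the category of its right comodules is isomorphic to the category of integrable $\Uid_R$-modules.
\end{enumerate}
\end{thm}

\begin{proof}
Integrable $\Ud_R$-modules restrict to integrable $\Uid_R$-modules by Theorem \ref{thm:crit}.
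By the definition of integrability, $\bO_R^\imath$ is spanned by the forms $x\mapsto\varphi(xv_{\nu,a})$, where $(\nu,a)$ is dominant and $\varphi$ is a linear form on $V_R(\nu,a)$.
These forms come from $\bO_R$.
For a given pair, they are exactly the forms supported on $\bS(\lambda,\mu)$.
This proves the first two assertions.

Take $\lambda,\mu$ large with $\overline{w_\bullet\lambda+\mu}=\zeta$.
By Lemma \ref{lem:H}, \eqref{eq:low} and \eqref{eq:dom}, any given finite subset of $\bB_P$ is then disjoint from $\cK(\nu,a)$.
So, by Theorem \ref{thm:stable}, no nonzero element of $\Uid_R$ kills all the generators.
Hence each $s\in\bS$ lies in some $\bS(\lambda,\mu)$, and $\delta_s\in\bO_R^\imath$.

Now let $I$ be of finite type.
Each $V_R^\imath(\lambda,\mu)$ is free of finite rank, so each $\bS(\lambda,\mu)$ is finite.
Thus the $\delta_s$ form a basis of $\bO^\imath_R$.
Compatibility with base change follows by using the basis of Theorem \ref{thm:stable}, which is defined over $\bbA$.

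Let $f\in\bO_R^\imath$.
It is a sum of matrix coefficients of integrable modules which are free of finite rank.
So the bilinear form $(x,y)\mapsto f(xy)$ is given by an element of $\bO_R^\imath\otimes\bO_R^\imath$, and this element is unique by (1).
This defines a comultiplication, with counit $f\mapsto\sum_\zeta f(1_\zeta)$, and restriction from $\bO_R$ respects both.

For an integrable module $V$, the sum in
\[
 v\longmapsto\sum_{s\in\bS}sv\otimes\delta_s
\]
is finite, and it defines a coaction.
Conversely, a coaction $v\mapsto\sum_iv_i\otimes f_i$ defines an action $xv=\sum_if_i(x)v_i$, which is unital by the counit axiom.
Each $f_i$ vanishes on $E_j^{(n)}1_\zeta$, $F_j^{(n)}1_\zeta$ and $\fB_k^{(n)}1_\zeta$ for large $n$.
So this module is integrable by Theorem \ref{thm:crit}.
The two constructions are mutually inverse.
\end{proof}

\begin{cor}
Let $I$ be of finite type, and suppose that the parameters lie in $\cA$ and admit a stable $\imath$canonical basis.
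Then, for every commutative $\cA$-algebra $R$, the dual $\imath$canonical basis is a basis of $\bO_R^\imath$.
Thus $\bO_R^\imath$ is the quantized coordinate algebra of \cite{BS22}.
\end{cor}

\begin{proof}
The $\imath$canonical basis is an $\cA$-basis of $\Uid_\cA$, and $V_\cA^\imath(\lambda,\mu)$ is free.
So stability over $\Qq$ implies stability over $\cA$, and hence over $R$.
Now apply Theorem \ref{thm:coord}.
\end{proof}

Under the hypotheses of \cite[\S5]{Wat25}, integrable modules over $\Qq$ are semisimple, and we recover \cite[Theorem 5.2.4]{Wat25}.
At $q=1$, Theorem \ref{thm:coord}(2) identifies the integrable modules with the representations of the symmetric subgroup scheme of \cite{BS22,Son25}.

\subsection{Two examples}
We show that \cite[Theorem 5.2.4]{Wat25} does not hold verbatim for all parameters.
In both examples, $\U=\U_q(\mathfrak{sl}_2)$, $I_\bullet=\emptyset$ and $R=\Qq$, so that $\Uid_R1_\zeta\simeq\Qq[B]$.

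\begin{exa}\label{ex:ss}
The characteristic polynomial of $B$ on $V(1)$ is $x^2-[2]\kappa x+\kappa^2-q\vs$.
For $\kappa=2$ and $\vs=-q^{-1}(q-q^{-1})^2$, it equals $(x-[2])^2$.
Since $V(1)$ is cyclic, $B$ acts by a Jordan block.
A combination of matrix coefficients of simple modules vanishes on the multiples of some squarefree polynomial.
So the simple modules do not account for all of $\bO_R^\imath$.
Such degenerate parameters are well known; in type AIII they are determined in \cite{HW26}.
\end{exa}

\begin{exa}\label{ex:icb}
Take $\kappa=0$ and $\vs=1+q^{-2}$, which is allowed in \cite{BW21}.
In even weight, the $\imath$canonical basis element $c_n$ is the polynomial in $B$ with bar-invariant coefficients such that $c_nv_t\equiv F^{(n)}v_t$ modulo $q^{-1}$ for all large even $t$.

Write $f_n=f_{n,\bar0}$.
By the characteristic polynomials in \cite[\S4.1.1]{Wat25}, for $n\ge1$ we have
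\[
 f_{2n}=\frac{B^2}{[2n]!}\prod_{e=1}^{n-1}\big(B^2-q\vs[2e]^2\big).
\]
Its coefficients are bar-invariant, since $q\vs=q+q^{-1}$.
Apply Lemma \ref{lem:rk1}(1) repeatedly, starting from $t_0=2n-2$.
For even $t\ge2n$, this gives
\[
 f_{2n}v_t\equiv F^{(2n)}v_t+F^{(2n-2)}v_t\pmod{q^{-1}}.
\]
Since $f_0=1$, it follows that $c_{2n}=\sum_{e=0}^n(-1)^{n-e}f_{2e}$.
This element acts on the trivial module by $(-1)^n$, for every $n$.
So the matrix coefficient of the trivial module is not a finite combination of the dual $\imath$canonical basis.
\end{exa}

\end{document}
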